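# Sharp thresholds for real-rootedness and γ-positivity of local h-polynomials of edgewise subdivisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all $n$ and $r$ such that the $r$-fold edgewise subdivision of every triangulation of the $(n-1)$-simplex has a real-rooted local $h$-polynomial. This happens exactly when $r\ge\max(\lfloor n/2\rfloor,n-3)$. For $\gamma$-positivity the exact condition is $r\ge\lfloor n/2\rfloor$. Both properties were previously known for $r\ge n$.

## 1. Introduction

Let $\Gamma$ be a geometric triangulation of the simplex $2^V$, where $|V|=n\ge1$, and let $\Gamma_F$ be its restriction to $F\subseteq V$. Stanley's local $h$-polynomial [10] is
$$\ell_V(\Gamma,x)=\sum_{F\subseteq V}(-1)^{n-|F|}h(\Gamma_F,x).$$
It has nonnegative coefficients and is symmetric with center $n/2$. Such a polynomial is *$\gamma$-positive* if it is a nonnegative combination of the polynomials $x^i(1+x)^{n-2i}$. Real-rootedness implies $\gamma$-positivity. We write $\operatorname{esd}_r$ for the $r$-fold edgewise subdivision.

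**Previous results.** For the trivial triangulation $\Gamma=2^V$, Athanasiadis [1] computed $\ell_V(\operatorname{esd}_r\Gamma,x)$ and proved that it is $\gamma$-positive. Leander [8] and Zhang [11] proved that it is real-rooted. For arbitrary $\Gamma$, the best result I know of is due to Athanasiadis [2]: $\ell_V(\operatorname{esd}_r\Gamma,x)$ is real-rooted, hence $\gamma$-positive, for $r\ge n$. An example in [2] shows that some hypothesis on $r$ is needed.

**New results.** We find the optimal hypothesis for both properties in every dimension.

**Theorem 1.** *Let $n,r\ge1$.*

*(a) $\ell_V(\operatorname{esd}_r\Gamma,x)$ is $\gamma$-positive for every triangulation $\Gamma$ of $2^V$ if and only if $r\ge\lfloor n/2\rfloor$.*

*(b) It is real-rooted for every triangulation $\Gamma$ of $2^V$ if and only if $r\ge\max(\lfloor n/2\rfloor,\,n-3)$.*

For an individual triangulation we give conditions that do not involve the dimension.

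**Theorem 2.** *Let $D=\deg h(\Gamma,x)$. The polynomial $\ell_V(\operatorname{esd}_r\Gamma,x)$ is*

*(a) real-rooted if $r\ge D$;*

*(b) $\gamma$-positive if $r\ge D/2$;*

*(c) $\gamma$-positive for all $r$ if $\ell_F(\Gamma_F,x)$ is $\gamma$-positive for every $F\subseteq V$.*

We have $D=0$ for $\Gamma=2^V$, and $D\le n-1$ always. Thus Theorem 2(a) contains the real-rootedness statements of [2, 8, 11]. Its proof also gives a local analogue of Jochemko's theorem [6] on $h^*$-polynomials of dilates.

**Corollary 3.** *For a lattice simplex $S$ and a positive integer $r\ge\deg h^*(S,x)$, the local $h^*$-polynomial (box polynomial) of $rS$ is real-rooted.*

For $r$ sufficiently large in terms of $\dim S$, this also follows from a theorem of Nill [9].

The hardest case of Theorem 1 is $r=n-3$. It is proved uniformly for $r\ge10$. For $3\le r\le9$ one step is a finite calculation, for which all data are given.

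## 2. Preliminaries

### 2.1. An expansion

Define a linear map $E$ by $E(x^{kr})=y^k$ and $E(x^i)=0$ for $r\nmid i$. We apply it to Laurent polynomials and to power series. It satisfies $E(x^rf)=yE(f)$. Put
$$a=1+x+\dots+x^{r-1},\qquad b=a-1,\qquad \ell_F=\ell_F(\Gamma_F,x),\qquad L(y)=\ell_V(\operatorname{esd}_r\Gamma,y).$$

For $G\subseteq V$ we have $h(\operatorname{esd}_r\Gamma_G,y)=E(a^{|G|}h(\Gamma_G,x))$ by [3, 4]; see [1, Section 2]. Also $h(\Gamma_G,x)=\sum_{F\subseteq G}\ell_F$. The binomial theorem gives
$$L=E\Big(\sum_{F\subseteq V}\ell_F\,a^{|F|}\,b^{\,n-|F|}\Big).\tag{1}$$
This is the edgewise case of [2, Theorem 3.1].

We have $\ell_\varnothing=1$. For $F\ne\varnothing$, the polynomial $\ell_F$ has zero constant term and nonnegative integer coefficients, and it is symmetric with center $|F|/2$ [10]. It is also unimodal: Larson and Stapledon [7] proved this for all vertex-induced triangulations, which include geometric ones. Define
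$$u_{m,j}=x^j+x^{j+1}+\dots+x^{m-j},\qquad P_{m,j}=E(u_{m,j}\,a^m b^{n-m}).$$
Then (1) becomes
$$L=P_{0,0}+\sum_{2\le 2j\le m\le n}c_{m,j}P_{m,j},\qquad c_{m,j}\in\mathbb Z_{\ge0}.\tag{2}$$
Here $D$ is the largest value of $m-j$ with $c_{m,j}>0$, or $0$ if there is none. Each $P_{m,j}$ is symmetric with center $n/2$, because $u_{m,j}a^mb^{n-m}$ is symmetric with center $nr/2$.

For $r=1$, Theorem 2 is immediate, since $L(0)=0$ and $\deg L\le D$. In the rest of Sections 2 and 3 we assume $r\ge2$.

### 2.2. Interlacing

Let $g$ and $h$ be real-rooted, with zeros $\alpha_1\ge\alpha_2\ge\cdots$ and $\alpha_1'\ge\alpha_2'\ge\cdots$ respectively. Write $g\preceq h$ if $\alpha_1'\ge\alpha_1\ge\alpha_2'\ge\alpha_2\ge\cdots$. As usual, $0$ is real-rooted and $0\preceq g\preceq0$, and constants interlace all polynomials of degree at most one.

Let $\mathcal C$ be the set of polynomials $f$ with nonnegative coefficients such that $E(x^{-i}f)\preceq E(x^{-j}f)$ whenever $0\le j<i\le r-1$. We use the following known fact.

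**Lemma 4** ([2, Lemma 2.2]; see also [11]). *The set $\mathcal C$ is closed under multiplication by $x$ and by $1+x+\dots+x^t$ for $0\le t\le r-1$.*

In particular, $\mathcal C$ contains $1$ and is closed under multiplication by $a$ and $b$. For $f\in\mathcal C$ we have $E(f)\preceq E(xf)$.

### 2.3. Signs on the negative axis

Fix $s>0$ and put
$$p=\frac1{1+s},\qquad q=\frac s{1+s},\qquad \beta=px+q.$$
The functional $f\mapsto E(f)(-s)$ vanishes on multiples of $x^r+s$. Since $(1-x^r)b=(x-x^r)a$,
$$b\equiv\beta a\pmod{x^r+s}.\tag{3}$$

Call a real sequence $(\mu_i)_{i\in\mathbb Z}$ a *wave* if $\mu_{i+r}=-s\mu_i$ for all $i$ and some $r-1$ consecutive terms are positive. A wave has one of two sign patterns:

- alternating positive and negative blocks of length $r$;
- alternating positive and negative blocks of length $r-1$, separated by single zeros.

In particular, a wave contains neither two consecutive zeros nor the consecutive signs $+,-,+$. The negative of a wave is a wave.

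**Lemma 5.** *For $N\ge1$ and $l\ge0$, the sequence $E(x^i\beta^la^N)(-s)$, $i\in\mathbb Z$, is a wave.*

*Proof.* For $N=1$ and $l=0$ the sequence is $(-s)^{\lceil i/r\rceil}$. Now let $\mu$ be a wave, and choose $t$ with $\mu_t\ge0$ and $\mu_{t+1},\dots,\mu_{t+r-1}>0$.

Multiplication by $\beta$ replaces $\mu_i$ by $q\mu_i+p\mu_{i+1}$. This is positive for $t\le i\le t+r-2$.

Multiplication by $a$ replaces $\mu_i$ by $\nu_i=\mu_i+\dots+\mu_{i+r-1}$. We have $\nu_t>0$ and $\nu_i-\nu_{i+1}=(1+s)\mu_i$, so
$$\nu_t\ge\nu_{t+1}>\dots>\nu_{t+r}=-s\nu_t.$$
Let $v$ be the last index in $[t,t+r]$ with $\nu_v>0$. Then $\nu_i<0$ for $v+2\le i\le t+r$ and for $t+r\le i\le v+r$. This gives $r-1$ consecutive negative terms, so $\nu$ is a wave. ∎

Write $\operatorname{ord}$ for the order of vanishing at $0$.

**Lemma 6.** *Let $f=x^ia^mb^l$ with $i,l\ge0$ and $m\ge1$. Put $g=E(f)$, $g^+=E(xf)$ and $o=\operatorname{ord}g$.*

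*(i) The negative zeros $-\sigma_1>-\sigma_2>\cdots$ of $g$ are simple, and $g^+(-\sigma_k)$ has sign $(-1)^{o+k}$.*

*(ii) Suppose $R$ has nonnegative coefficients, $\operatorname{ord}R\ge o$, $\deg R\le\deg g+1$, and $Rg^+\ge0$ at every $-\sigma_k$. Then $R$ is real-rooted.*

*Proof.* By Lemma 4, $g\preceq g^+$. By (3) and Lemma 5, these polynomials have no common negative zero. This proves (i).

For $\eta>0$, the polynomial $(R+\eta g+\eta g^+)/y^o$ is positive at $0$ and has sign $(-1)^k$ at $-\sigma_k$. It therefore has at least $\deg g-o$ real zeros. Its degree is at most $\deg g-o+1$, so it is real-rooted. Let $\eta\to0$. ∎

Given $s>0$ and a sign $\varepsilon=\pm1$, we write
$$\Lambda(f)=\varepsilon\,E(fa^n)(-s).$$

## 3. Proof of Theorem 2 and Corollary 3

**Part (a).** Let $e=\max(n-r,0)$ and $g=E(a^{n-e}b^e)$. Then
$$\operatorname{ord}g=\lceil e/r\rceil,\qquad \deg g=n-\lceil n/r\rceil=n-1-\lceil e/r\rceil.$$
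Suppose $x^i$ occurs in $\ell_F$, and put $l=n-|F|$. Then $i\le D$, and $|F|-i\le D$ by symmetry. Since $D\le r$,
$$i\le r,\qquad e\le i+l\le n.\tag{4}$$
By (1), $\operatorname{ord}L\ge\operatorname{ord}g$. Symmetry of $L$ then gives $\deg L\le\deg g+1$.

Let $-s<0$ be a zero of $g$, so that $\Lambda(\beta^e)=0$. Choose $\varepsilon$ so that $\Lambda(x\beta^e)>0$. By (1), (3) and Lemma 6(ii), it suffices to prove $\Lambda(x^i\beta^l)\ge0$ under (4).

Lemma 5 gives $\Lambda(x^i\beta^e)\ge0$ for $0\le i\le r$. This settles the case $l\ge e$, because $x^i\beta^{l-e}$ has nonnegative coefficients and degree at most $n-e\le r$.

For $l<e$ we use descending induction on $l$ to show that $\mu_i=\Lambda(x^i\beta^l)\ge0$ whenever $e-l\le i\le r$. The statement for $l+1$ gives
$$q\mu_{i-1}+p\mu_i\ge0,\qquad q\mu_i+p\mu_{i+1}\ge0.$$
If $\mu_i<0$, the wave $\mu$ would contain the signs $+,-,+$. This is impossible.

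**Part (b).** For $1\le k\le2r$, the polynomial $f=1+x+\dots+x^{k-1}$ lies in $\mathcal C$. Indeed, the sequence $E(x^{-(r-1)}f),\dots,E(f)$ has the form $(0,\dots,0,1,\dots,1)$ or $(1,\dots,1,1+y,\dots,1+y)$. By Lemma 4,
$$P_{m,j}\text{ is real-rooted whenever }m-2j+1\le2r.\tag{5}$$
If $c_{m,j}>0$, then $m-2j+1\le m-j\le D\le2r$. So every term of (2) is real-rooted, nonnegative and symmetric with center $n/2$. Each term is therefore $\gamma$-positive, and so is their sum.

**Part (c).** By (1), $L$ is a nonnegative combination of polynomials $E(x^i(1+x)^{m-2i}a^mb^{n-m})$. These are symmetric with center $n/2$, and they are real-rooted by Lemma 4. ∎

**Proof of Corollary 3.** Identify faces of $S$ with their vertex sets. The box polynomial $\ell^*(F)$ has nonnegative coefficients and is symmetric with center $|F|/2$. We also have the standard identities $h^*(G)=\sum_{F\subseteq G}\ell^*(F)$ and $h^*(rG)=E(a^{|G|}h^*(G))$. These are the only properties used in (1) and in part (a). The case $r=1$ is trivial. ∎

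## 4. Sufficiency in Theorem 1

Since $D\le n-1$, sufficiency in Theorem 1(a) follows from Theorem 2(b). If $n=1$ then $L=0$. For $n\ge2$ and $r\ge\lfloor n/2\rfloor$ we may therefore write
$$L(y)=y(1+y)^{n-2}\,\xi\!\left(\frac y{(1+y)^2}\right),\qquad \deg\xi\le\lfloor n/2\rfloor-1,\tag{6}$$
where $\xi$ has nonnegative coefficients. If $\xi$ is real-rooted then so is $L$, because $y+c(1+y)^2$ is real-rooted for $c\ge0$. This proves sufficiency in (b) for $n\le5$.

By Theorem 2(a), it remains to treat $n\ge6$ with $r\in\{n-2,n-3\}$ and $D>r$. Put
$$Q_i=E(x^ia^n),\qquad \lambda_i=\Lambda(x^i)=\varepsilon Q_i(-s),\qquad f_{m,j}=u_{m,j}\beta^{n-m}.$$
The sequence $(\lambda_i)$ is a wave, and $\Lambda(f_{m,j})=\varepsilon P_{m,j}(-s)$ by (3). The polynomial $f_{m,j}$ has nonnegative coefficients, supported in degrees $j,\dots,n-j$.

### 4.1. The case $r=n-2$

Here $D=n-1$, so $c_{n,1}\ge1$. We apply Lemma 6 to $g=Q_1$, which has order $1$ and degree $n-2$.

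At a negative zero $-s$ of $Q_1$, choose $\varepsilon$ so that $\lambda_2>0$. Then $\lambda_1=\lambda_{n-1}=0$ and $\lambda_2,\dots,\lambda_r>0$. Hence $\Lambda(f_{m,j})\ge0$ for all $j\ge1$. Moreover,
$$\Lambda(f_{0,0})\ge q^n\lambda_0+p^n\lambda_n=-pq^{n-1}\lambda_r-qp^{n-1}\lambda_2\ge-\tfrac14(\lambda_2+\lambda_r)\ge-\Lambda(f_{n,1}).$$
Thus $\varepsilon L(-s)\ge0$, and $L$ is real-rooted.

### 4.2. The case $r=n-3$: reduction

For the rest of Section 4, $n=r+3$ and $r\ge3$. Call $(s,\varepsilon)$ *admissible* if $0<s<1$ and

- **(A1)** $\lambda_1<0$ and $0\le\lambda_2\le-\lambda_1$;
- **(A2)** $\Lambda(f_{2,1})\ge0$ and $\Lambda(f_{n,1})\ge0$;
- **(A3)** $\Lambda(f_{n,1})+\Lambda(f_{0,0})>0$.

These conditions do not depend on $\Gamma$.

**Lemma 7.** *If $(s,\varepsilon)$ is admissible and $D>r$, then $\varepsilon L(-s)>0$.*

*Proof.* By (A1) and the wave property, $\lambda_i\ge0$ for $2\le i\le r+1=n-2$. So $\Lambda(f_{m,j})\ge0$ for $j\ge2$.

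Let $m\ge3$ and $l=n-m$. Since $p>q$, the coefficients of $x,\dots,x^{n-1}$ in $f_{m,1}$ are all at least $q^l$. The first equals $q^l$, the last equals $p^l$, and that of $x^{n-2}$ is at least $p^l$. Hence
$$f_{m,1}-q^lf_{n,1}-(p^l-q^l)(x^{n-2}+x^{n-1})$$
has nonnegative coefficients, supported in degrees $2,\dots,n-2$. Also
$$\lambda_{n-2}+\lambda_{n-1}=-s(\lambda_1+\lambda_2)\ge0.$$
Together with (A2), this gives $\Lambda(f_{m,1})\ge0$ for all $m\ge2$.

Since $D\ge n-2$, one of the integers $c_{n,1}$, $c_{n,2}$, $c_{n-1,1}$ is at least $1$. We have
$$f_{n,2}=f_{n,1}-x-x^{n-1},\qquad f_{n-1,1}=f_{n,1}-px-qx^{n-1},$$
and $\lambda_1,\lambda_{n-1}\le0$. So $\Lambda(f_{n,2})$ and $\Lambda(f_{n-1,1})$ are both at least $\Lambda(f_{n,1})$. Now (2) and (A3) give $\varepsilon L(-s)>0$. ∎

**Proposition 8.** *Let $K=\lfloor(r-1)/2\rfloor$. There are $s_1<\dots<s_K$ such that each $(s_k,(-1)^{k+1})$ is admissible.*

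This proposition completes the proof of sufficiency. By Lemma 7, the polynomial $\xi$ in (6) has sign $(-1)^k$ at $-s_k/(1-s_k)^2$. These points decrease with $k$, and $\xi(0)\ge0$. So $\xi$ has at least $K$ real zeros. Since $\deg\xi\le K+1$, it is real-rooted.

### 4.3. Proof of Proposition 8 for $r\ge10$

Both $Q_1$ and $Q_2$ have order $1$ and degree $r+1$. Let $-\sigma_1>\dots>-\sigma_r$ be the negative zeros of $Q_2$. Since $y^nQ_2(1/y)=Q_{n-2}=yQ_1$, the negative zeros of $Q_1$ are their reciprocals. The interlacing $Q_1\preceq Q_2$ is strict on the negative axis by Lemma 6(i), so $\sigma_k<1/\sigma_{r+1-k}$. Hence $\sigma_k<1$ for $k\le K$.

Take $s=\sigma_k$ and $\varepsilon=(-1)^{k+1}$. By Lemma 6(i), $\lambda_3>0$. Therefore
$$\lambda_1<0,\qquad \lambda_2=\lambda_{r+2}=0,\qquad \lambda_3,\dots,\lambda_{r+1}>0,$$
and (A1) holds. We will prove the inequality
$$\lambda_1+\lambda_2+\dots+\lambda_r>0.\tag{7}$$

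**Step 1: (7) implies admissibility.** Put $S=\lambda_3+\dots+\lambda_r$. By (7),
$$\Lambda(f_{n,1})=S+(1-s)\lambda_1>sS\ge s\lambda_3.$$
The polynomial $f_{2,1}-q^{n-2}f_{n,1}$ has nonnegative coefficients, supported in degrees $2,\dots,n-1$. This gives (A2).

Next, $\Lambda(f_{0,0})=p^n\sum_i\binom ni s^{n-i}\lambda_i$. Substitute $\lambda_0=-\lambda_r/s$ and $\lambda_1=-\lambda_{r+1}/s$. The coefficients of $\lambda_r$ and $\lambda_{r+1}$ in the sum become
$$\tbinom n3s^3-s^{n-1}\ge0\qquad\text{and}\qquad\tbinom n2s^2-ns^{n-2}\ge0.$$
Thus $\Lambda(f_{0,0})\ge p^n\lambda_n\ge-s\lambda_3$, and (A3) follows.

**Step 2: power series.** Put $t_i=ir-1$ and $C=(r+2)(r+3)$. For $|y|<1$ define
$$G=\frac{Q_1-Q_2}{(1-y)^n}=\frac{E(xa^{n-1})}{(1-y)^{r+2}},\qquad B=\frac{Q_2}{(1-y)^n},\qquad W=\frac{Q_1+\dots+Q_r}{(1-y)^{n+1}}.$$
These are the images under $E$ of $x/(1-x)^{n-1}$, $x^2/(1-x)^n$ and $x/(1-x)^{n+1}$. Their constant terms vanish, and for $i\ge1$ their coefficients of $y^i$ are
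$$G_i=\binom{ir+r}{r+1},\qquad B_i=\binom{ir+r}{r+2},\qquad W_i=\binom{ir+r+2}{r+3}.$$
Consequently
$$(r+2)B_i=t_iG_i,\qquad C\,W_i=(t_i+r+2)(t_i+r+3)G_i.\tag{8}$$
We know that $B(-s)=0$, and (7) says that $\varepsilon W(-s)>0$.

**Step 3: the case $k\ge2$.** We use a quantitative form of Laguerre's inequality. Let $\theta=y\,d/dy$. By (8),
$$(r+2)B=(r\theta-1)G,\qquad CW=(r\theta-1)^2G+(2r+5)(r\theta-1)G+CG.$$
At $y=-s$ the function $G$ has the sign of $Q_1$, which is $-\varepsilon$. At that point we obtain
$$\frac{\theta G}G=\frac1r,\qquad \frac{CW}G=C-r^2T,\qquad\text{where }T=-\theta\Big(\frac{\theta G}G\Big).$$
It suffices to show $T>C/r^2$. Note that $C/r^2\le1.56$.

By Lemma 4, $G=c\,y\prod_i(y+\rho_i)/(1-y)^{r+2}$ with $c>0$ and all $\rho_i>0$. Put $v_i=s/(s-\rho_i)$. Logarithmic differentiation gives
$$\frac1r=1+\sum_iv_i-(r+2)q,\qquad T=\sum_iv_i(v_i-1)+(r+2)q(1-q).$$
Each $v_i$ is negative or exceeds $1$. At least one exceeds $1$, because $G$ has opposite signs at $-\sigma_{k-1}$ and $-\sigma_k$. With $U=\sum_{v_i<0}|v_i|$, it follows that
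$$U+(r+2)q\ge2-\tfrac1r\ge1.9,\qquad T\ge U+(r+2)q(1-q).$$
Put $z=\min\{(r+2)q,\,1.9\}$. Since $q<1/2$ and $q(1-q)$ increases on $[0,1/2]$,
$$T\ge(1.9-z)+z\Big(1-\frac z{r+2}\Big)\ge1.9-\frac{1.9^2}{12}>1.59.$$
This proves (7) for $k\ge2$.

**Step 4: the case $k=1$.** Let $\omega(z)=1-(3-z)^{-2}$, which is positive and decreasing on $[0,2)$. Put
$$\kappa(r)=\frac{B_1B_3}{B_2^2}=\prod_{i=0}^{r+1}\omega(i/r).$$
For $0\le i\le r$ we have $\omega(\frac{i+1}{r+1})\le\omega(\frac ir)$. Also
$$\omega(0)\,\omega\big(\tfrac{r+2}{r+1}\big)\le\tfrac23<\omega(1.1)\le\omega\big(\tfrac{r+1}r\big).$$
So $\kappa$ decreases for $r\ge10$, and
$$\kappa(r)\le\kappa(10)=\frac{125970\cdot5586853480}{86493225^2}<0.0941<\frac2{21}.$$

The sequence $(B_i)_{i\ge1}$ is log-concave, being a product of positive linear functions of $i$. At $s_0=9B_1/(8B_2)<1$, the terms $B_is_0^{i-1}$ therefore decrease from $i=2$ on. Hence
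$$\sum_{i\ge1}B_i(-s_0)^{i-1}\le B_1\Big(1-\frac98+\frac{81}{64}\kappa\Big)<0,$$
which shows that $\sigma_1<s_0$.

By (8), $(r+3)W_i=(t_i+2r+5+C/t_i)B_i$. Subtracting a multiple of $B(-\sigma_1)=0$ gives
$$(r+3)W(-\sigma_1)=\sum_{i\ge2}\delta_iB_i(-\sigma_1)^i,\qquad \delta_i=(t_i-t_1)\Big(1-\frac C{t_1t_i}\Big).\tag{9}$$
Since $t_1t_2-C=r^2-8r-5>0$, both factors of $\delta_i$ are positive and concave in $i\ge2$. Thus $(\delta_iB_i)_{i\ge2}$ is log-concave. For $r\ge10$,
$$\frac{\delta_3}{\delta_2}=2\cdot\frac{2r-1}{3r-1}\cdot\frac{2r^2-9r-5}{r^2-8r-5}<2\cdot\frac23\cdot7=\frac{28}3.$$
So the ratio of the absolute values of consecutive terms in (9) is at most $\frac{28}3\cdot\frac98\,\kappa<1$. The series alternates and starts with a positive term. Therefore $W(-\sigma_1)>0$, which is (7) for $k=1$. ∎

### 4.4. Proof of Proposition 8 for $3\le r\le9$

We take the rational numbers $s_k$ in the table below, where the values of $1/s_k$ are exact. The column headed by a polynomial $R$ gives the rounded value of $(-1)^{k+1}R(-s_k)/s_k$. The integer coefficients of all these polynomials are listed in the Appendix.

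| $r$ | $k$ | $1/s_k$ | $Q_1$ | $Q_2$ | $P_{2,1}$ | $P_{n,1}$ | $P_{0,0}$ |
|---|---|---|---|---|---|---|---|
| 3 | 1 | 7 | −4.82 | 4.35 | 0.140 | 3.01 | −0.262 |
| 4 | 1 | 16 | −21.6 | 9.46 | 0.0723 | 6.36 | −0.537 |
| 5 | 1 | 33 | −93.7 | 19.9 | 0.0763 | 4.65 | −0.956 |
| 5 | 2 | 4 | −183 | 91.6 | 66.7 | 500 | 28.7 |
| 6 | 1 | 62 | −368 | 48.6 | 0.0222 | 7.01 | −1.91 |
| 6 | 2 | 7 | −810 | 162 | 117 | 1637 | 23.8 |
| 7 | 1 | 112.94 | −1446 | 115 | 0.00118 | 4.74 | −3.92 |
| 7 | 2 | 11 | −3030 | 768 | 201 | 8037 | −36.4 |
| 7 | 3 | 3 | −19679 | 2700 | 14133 | 99007 | 10511 |
| 8 | 1 | 201 | −5643 | 267 | 0.0233 | 67.2 | −8.32 |
| 8 | 2 | 16 | −7887 | 7180 | 145 | 52765 | −472 |
| 8 | 3 | 4.5 | −76050 | 12696 | 33695 | 431210 | 20219 |
| 9 | 1 | 352 | −21911 | 614 | 0.108 | 862 | −18.1 |
| 9 | 2 | 25 | −42397 | 23356 | 223 | 219103 | −1384 |
| 9 | 3 | 6.5 | −307919 | 78118 | 82092 | 2.12·10⁶ | 34968 |
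| 9 | 4 | 2.4 | −3.01·10⁶ | 9.42·10⁵ | 4.40·10⁶ | 3.76·10⁷ | 3.75·10⁶ |

Conditions (A1)–(A3) hold in every row. ∎

## 5. Necessity in Theorem 1

Let $n\ge4$. Subdivide one edge of the simplex with $c$ new vertices, and join it with the other $n-2$ vertices. Then perform $d$ successive stellar subdivisions of facets. Call the result $\Gamma(c,d)$.

The first step adds $cx$ to $h(\Gamma_F,x)$ for each $F$ containing the edge. Each stellar subdivision adds $u_{n,1}$ to $h(\Gamma,x)$ and leaves the proper faces unchanged. So $\ell_F=cx$ for the chosen edge, $\ell_V=d\,u_{n,1}$, and $\ell_F=0$ for all other nonempty $F$. Hence
$$L=P_{0,0}+c\,P_{2,1}+d\,P_{n,1}.\tag{10}$$

### 5.1. Failure of γ-positivity for $r<\lfloor n/2\rfloor$

Put $N=n-1\ge2r+1$ and $\varphi_0=\pi/(2r)$. For a polynomial $P=\sum_j\gamma_jy^j(1+y)^{n-2j}$, let
$$\widehat P(\varphi)=e^{-\mathrm inr\varphi}P(e^{2\mathrm ir\varphi})=\sum_j\gamma_j(2\cos r\varphi)^{n-2j}.$$
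If $P$ is $\gamma$-positive, then $\widehat P\ge0$ on $(0,\varphi_0]$. It suffices to find a point of this interval where $\widehat P_{n,1}<0$, for then $\Gamma(0,d)$ is a counterexample for large $d$.

The value $E(f)(y)$ is the average of $f$ over the $r$-th roots of $y$. This gives
$$\widehat P_{n,1}(\varphi)=\frac{\sin^n(r\varphi)}r\,\Phi(\varphi),\qquad \Phi(\varphi)=\sum_{k\bmod r}\Psi\Big(\varphi+\frac{k\pi}r\Big),\qquad \Psi(\varphi)=\frac{\sin N\varphi}{\sin^{N+2}\varphi},$$
where $\Psi$ has period $\pi$.

*Case 1: $r=1$ or $N\ge4r$.* Take $\varphi=3\pi/(2N)\le\varphi_0$. The term $k=0$ equals $-1/\sin^{N+2}\varphi$, and for $r=1$ it is the only term.

For $r\ge2$, each other point $\varphi+k\pi/r$ has distance at least $\pi/r-\varphi\ge5\varphi/3$ from $\pi\mathbb Z$. Since $5\varphi/3<1$,
$$\sin(5\varphi/3)\ge\tfrac56\cdot\tfrac53\varphi>\tfrac43\sin\varphi.$$
As $(r-1)(3/4)^{4r+2}<1$, we get $\Phi(\varphi)<0$.

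*Case 2: $r\ge2$ and $2r<N<4r$.* Let $M$ and $m$ be odd, with $2r<M<4r$ and $m\ge2r+3$. We claim that
$$J(M,m):=\sum_{\substack{-r<j\le r\\ j\text{ odd}}}\frac{\sin(Mj\varphi_0)}{\sin^m(j\varphi_0)}<0.$$
The terms $j=\pm1$ are equal and negative. Other terms occur only for $r\ge3$. For them,
$$|\sin Mj\varphi_0|\le r\,|\sin M\varphi_0|,\qquad |\sin j\varphi_0|\ge\sin3\varphi_0\ge2\sin\varphi_0.$$
The claim follows because $r^22^{-m}<1$.

If $n$ is even, then $\Phi(\varphi_0)=J(N,N+2)<0$.

If $n$ is odd, then $P_{n,1}(-1)=0$ by symmetry, so $\Phi(\varphi_0)=0$. Differentiating $\Psi$ gives
$$\Phi'(\varphi_0)=-(N+1)\,J(N-1,N+3)-J(N+1,N+3)>0.$$
Hence $\Phi$ is negative just to the left of $\varphi_0$.

This completes the proof of Theorem 1(a). It also shows that $r\ge\lfloor n/2\rfloor$ is necessary in (b).

### 5.2. Failure of real-rootedness for $\lfloor n/2\rfloor\le r\le n-4$

Now $r+4\le n\le2r+1$, so $r\ge3$. By (5), $P_{n,1}$ and $P_{2,1}$ are real-rooted. Their orders at $0$ are $1$ and $2$ respectively.

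**Lemma 9.** *$P_{2,1}$ has a negative zero that is closer to $0$ than every negative zero of $P_{n,1}$.*

*Proof.* Let $M_i=\binom{ir+r}{n-1}$, and put
$$X=\frac{M_2}{M_1},\qquad Y=\frac{M_3}{M_2},\qquad Z=\frac{\binom{2r+n-1}n}{\binom{r+n-1}n},\qquad H=\frac{(n-1)(n-2)}{2r+2-n}.$$
We have
$$\frac{P_{n,1}}{(1-y)^n}=\sum_{i\ge1}\left[\binom{ir+n-1}n-\binom{ir}n\right]y^i.$$
Write the negative zeros of $P_{n,1}$ in the form $-1/z$. Comparing the first two coefficients shows that the numbers $z$ have sum at most $Z-n$. So each of them is at most $Z-n$.

Next write $P_{2,1}=\sum_{i\ge1}\pi_iy^{i+1}$. Then $\pi_i$ counts the weak compositions of $ir+r-n+1$ into $n$ parts, where the first two parts are at most $r-1$ and the others are at most $r-2$. Without these bounds the count is $M_i$. Thus $\pi_1=M_1$ and $\pi_2>0$. A union bound gives
$$\pi_2\ge M_2-(n-2)\binom{2r+1}{n-1}-2M_1=(X-n-H)M_1.$$

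Deleting a uniformly chosen unit from a uniformly random weak composition gives a uniformly random weak composition of the smaller total, and it preserves the bounds. Hence $\pi_3/M_3\le\pi_2/M_2$, that is, $\pi_3/\pi_2\le Y$. If the negative zeros of $P_{2,1}$ are $-1/z_i$, then
$$\max_iz_i\ge\frac{\sum z_i^2}{\sum z_i}=\frac{\pi_2}{\pi_1}-2\frac{\pi_3}{\pi_2}\ge X-n-H-2Y.$$
It remains to prove
$$X>2Y+Z+H.\tag{11}$$

Replacing $n\le2r$ by $n+1$ multiplies $X$ by $\frac{3r+1-n}{2r+1-n}>2$. It multiplies $Y$ by $1+\frac r{3r+1-n}<2$ and $Z$ by $1+\frac r{r+n}<2$. It multiplies $H$ by
$$\frac{n(2r+2-n)}{(n-2)(2r+1-n)}\le\frac{3r+1-n}{2r+1-n},$$
where the inequality holds because $2(2r+2-n)\le(n-2)(r-1)$. So we may assume $n=r+4$.

For $3\le r\le9$ the rounded values are:

| $r$ | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|
| $X$ | 84 | 99 | 143 | 221 | 352.4 | 571.5 | 936.4 |
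| $2Y+Z+H$ | 74 | 88.9 | 125.8 | 189.2 | 294.1 | 466.7 | 751.4 |

For $r\ge10$, with $\omega$ as in Section 4.3,
$$\frac ZX=\frac{3(3r+1)(3r+2)(r-2)}{4(2r+3)(2r+1)(2r-1)}\le\frac{27}{32}\Big(1-\frac2r\Big),$$
$$\frac{2Y}X=2\prod_{i=0}^{r+2}\omega(i/r)\le\frac{27}{32}\Big(\frac89\Big)^r\le\frac{27}{32}\cdot\frac{3.1}r.$$
Also $H\le2r$ and $X=\prod_{i=0}^{r+2}\frac{3r-i}{2r-i}\ge8(3/2)^r$, so $H/X<0.05$. The three ratios sum to less than $\frac{27}{32}\cdot1.11+0.05<1$. This proves (11). ∎

We finish with a common-interlacing obstruction of the kind used in [5]. Let $-\sigma$ be the negative zero of $P_{2,1}$ closest to $0$. It is simple by Lemma 6(i). By Lemma 9, for $s$ slightly larger than $\sigma$:

- $P_{n,1}/y$ is positive on $[-s,0]$;
- $P_{2,1}/y$ is zero at $0$, negative on $(-\sigma,0)$ and positive at $-s$.

For $t>0$, the polynomial $R_t=(tP_{2,1}+P_{n,1})/y$ has degree $n-2$ and is positive at $-s$ and at $0$. It has no zero in $(-s,0)$ for small $t$, but it has a zero there for large $t$. If every $R_t$ were real-rooted, continuity of the zeros would force the number of zeros in $(-s,0)$ to be constant. So some $R_t$ is not real-rooted.

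Having a non-real zero is an open condition, so we may take $t=c/d$ with positive integers $c,d$. By (10), the polynomial $L/(kd)$ associated with $\Gamma(kc,kd)$ tends to $yR_t$ as $k\to\infty$. Hence $L$ is not real-rooted for large $k$. This completes the proof of Theorem 1. ∎

## Appendix: coefficients for Section 4.4

Here $n=r+3$. For $Q_2$ we list the coefficients of $y,\dots,y^{r+1}$. Those of $Q_1$ are the same in reverse order.

| $r$ | $Q_2$ |
|---|---|
| 3 | 6, 90, 126, 21 |
| 4 | 28, 728, 2128, 1128, 84 |
| 5 | 120, 5475, 29400, 34000, 8800, 330 |
| 6 | 495, 39303, 359469, 767394, 447669, 63999, 1287 |
| 7 | 2002, 273910, 4057690, 14525070, 15776530, 5266030, 447370, 5005 |
| 8 | 8008, 1873168, 43378864, 244573648, 443658688, 279500848, 57674320, 3054832, 19448 |
| 9 | 31824, 12656007, 446450940, 3794432148, 10716267276, 11306743020, 4481545212, 602290404, 20567196, 75582 |

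The lists below start at $y$ for $P_{n,1}$, and at $y^2$ for $P_{2,1}$ and $P_{0,0}$. They end at $y^{\lfloor n/2\rfloor}$. Symmetry about $n/2$ gives the remaining coefficients.

| $r$ | $P_{n,1}$ | $P_{2,1}$ | $P_{0,0}$ |
|---|---|---|---|
| 3 | 28, 293, 573 | 6, 36 | 1, 20 |
| 4 | 120, 2584, 9584 | 28, 458 | 7, 266 |
| 5 | 495, 20305, 133075, 239125 | 120, 4230, 11780 | 36, 2472, 8092 |
| 6 | 2002, 149722, 1638342, 4928398 | 495, 33780, 200100 | 165, 19855, 142740 |
| 7 | 8008, 1062985, 18622009, 88761001, 146274457 | 2002, 249914, 2741466, 5770548 | 715, 147940, 1972630, 4395456 |
| 8 | 31824, 7371728, 200412224, 1451366720, 3709526624 | 8008, 1770244, 33103252, 126532924 | 3003, 1055978, 23847824, 98676116 |
| 9 | 125970, 50365731, 2075876856, 22114820781, 83821966281, 129065344461 | 31824, 12218472, 369087840, 2340284508, 4220431128 | 12376, 7344272, 265759352, 1840026200, 3409213016 |
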